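\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cV{\mathcal V}

\begin{document}

\title[Limit disks and skeletons]{Limit disks and skeletons for diffeomorphisms
with mostly expanding and mostly contracting centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mi and Cao proved that a partially hyperbolic diffeomorphism with mostly
expanding and mostly contracting centers has a \emph{skeleton}, that the points
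of any skeleton correspond bijectively to the physical measures, and that these
measures are statistically stable in the $C^1$-topology. We give a short proof.
The skeleton comes from closing one orbit segment and from compactness. The
physical measures come from one averaging argument on a space of disks.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. The
\emph{basin} $B(\mu)$ of an invariant probability $\mu$ is the set of points $x$
whose empirical measures $\frac1n\sum_{j<n}\delta_{f^jx}$ converge to $\mu$. The
measure is \emph{physical} if $\Leb(B(\mu))>0$. One wants to count the physical
measures, to locate them, and to know how they move when $f$ is perturbed.

Suppose that $f$ has a dominated splitting
$TM=E^u\oplus_\succ E^{cu}\oplus_\succ E^{cs}$ with $E^u$ uniformly expanding.
As in \cite{CYZ,MC}, a \emph{Gibbs $u$-state} is an invariant probability $\mu$
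whose entropy along the strong unstable foliation equals
$\int\log|\det Df|_{E^u}|\,d\mu$. We write $f\in PH^1_{EC}(M)$ if every Gibbs
$u$-state has only positive Lyapunov exponents along $E^{cu}$ and only negative
ones along $E^{cs}$. If moreover $Df$ is H\"older continuous, we write
$f\in PH^{1+}_{EC}(M)$. This class was introduced in \cite{MCY}. Throughout,
\[
E=E^u\oplus E^{cu},\qquad F=E^{cs}.
\]
A \emph{disk} is an embedded closed $C^1$ ball of dimension $\dim E$ that is
transverse to $F$. A \emph{saddle} is a hyperbolic periodic point $p$ of stable
index $\dim F$. We denote by $W^s(p)$ and $W^u(p)$ the invariant manifolds of the
whole orbit of $p$, and by $H(p)$ its homoclinic class.

Dolgopyat, Viana and Yang \cite{DVY} used skeletons to describe physical
measures in the mostly contracting case, and Yang \cite{Y19} did so in the mostly
expanding case. The version for mixed centers is due to Mi and Cao \cite{MC}.

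\begin{definition}
A finite set $\cS$ of saddles is a \emph{pre-skeleton} if
\begin{enumerate}
\item[(S1)] every disk meets $W^s(p)$ transversally for some $p\in\cS$.
\end{enumerate}
It is a \emph{skeleton} if in addition
\begin{enumerate}
\item[(S2)] $W^u(p)$ and $W^s(q)$ have no transverse intersection for distinct
$p,q\in\cS$.
\end{enumerate}
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{MC}.

\begin{theoremalph}\label{A}
Every $f\in PH^1_{EC}(M)$ has a skeleton. If $f\in PH^{1+}_{EC}(M)$ and $\cS$ is
any skeleton of $f$, there is a bijection $p\mapsto\mu_p$ from $\cS$ onto the set
of physical measures such that
\[
\supp\mu_p=\overline{W^u(p)}=H(p).
\]
The measures $\mu_p$ are ergodic Gibbs $u$-states, and their basins cover
Lebesgue almost all of $M$.
\end{theoremalph}

Finiteness and basin covering, first obtained in \cite{MCY}, are proved here and
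not assumed. The proof of Theorem \ref{A} has two steps.
\begin{itemize}
\item Domination forces a typical orbit to have times that are hyperbolic for
$E$ and $F$ at once. Closing the orbit between two such times shows that every
disk meets the stable manifold of a saddle. By compactness, finitely many saddles
suffice.
\item Given a set $Z$ of positive measure in a disk, we average the small disks
that appear at its hyperbolic times. This produces a limit disk that lies almost
entirely in one basin, and that basin meets $Z$. Existence, finiteness, basin
covering and the formula for the supports all follow from this one construction.
\end{itemize}
In \cite{MC} the theorem is proved for a power of $f$ and then transferred back.
That proof covers Pesin blocks of almost full measure by balls containing
periodic points, and it studies the space of Gibbs $cu$-states by means of tail
entropy and the Ledrappier--Young theorem. Our proof of Theorem \ref{A} needs
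none of these steps. It also gives the following description of the basins,
which is left as a question in the introduction of \cite{MC}.

\begin{corollaryalph}\label{Cor}
For $f\in PH^{1+}_{EC}(M)$ and $p\in\cS$, the essential closure of $B(\mu_p)$,
that is, the support of $\Leb|_{B(\mu_p)}$, equals $\overline{W^s(p)}$.
\end{corollaryalph}

The two stability theorems of \cite{MC} follow with little extra work.

\begin{theoremalph}\label{B}
Let $\cS$ be a skeleton of $f\in PH^{1+}_{EC}(M)$. There is a $C^1$ neighborhood
$\cV$ of $f$ such that the continuation $\cS(g)=\{p(g):p\in\cS\}$ is a
pre-skeleton of every $g\in\cV$. Among the $C^{1+}$ diffeomorphisms $g\in\cV$ the
following hold.
\begin{enumerate}
\item There are at most $\#\cS$ physical measures, with equality exactly when
distinct points of $\cS(g)$ have no heteroclinic intersection.
\item If $g\to f$ in the $C^1$-topology and equality holds, then
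$\mu_{p(g)}\to\mu_p$ for every $p\in\cS$.
\item On any set where the number of physical measures is constant, their
supports vary lower semi-continuously.
\end{enumerate}
\end{theoremalph}

\begin{theoremalph}\label{C}
Let $f_n\to f$ in the $C^1$-topology, all in $PH^{1+}_{EC}(M)$, and let $\nu_n$
be a physical measure of $f_n$. Then every accumulation point of $(\nu_n)$ is a
convex combination of physical measures of $f$. If $f$ has only one physical
measure, then so does every $C^{1+}$ diffeomorphism in a $C^1$ neighborhood of
$f$, and there this measure depends continuously on the diffeomorphism.
\end{theoremalph}

Our tools have the following origins.
\begin{itemize}
\item The metric of Lemma \ref{metric} is a Lyapunov metric of the kind used by
Gourmelon \cite{Gou}. The selection of simultaneous times by domination is known
in $C^1$ dynamics, where one speaks of bi-Pliss points; see \cite{Wang}.
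\item Section \ref{sec4} streamlines the construction of Alves, Bonatti and Viana
\cite{ABV}, with an integral in place of their covering argument. Measures on
spaces of disks appear in \cite{BV,And}. The way we pass from typical disks to
skeletons follows \cite{DVY,MC}.
\item Hyperbolic times of density close to one, which we need only for Theorem
\ref{B}, are due to Andersson and V\'asquez \cite{AV}. Theorem \ref{C} follows
the entropy strategy of \cite{Y19,MC}, with a cone argument in place of tail
entropy.
\end{itemize}
Recently Cao and Mi \cite{CM} and Bai, Lin and Tian \cite{BLT} proved existence
and basin covering under weaker hypotheses, using entropy estimates. We do not
use their results.

Section \ref{sec2} states what we quote and sets up limit disks. Sections
\ref{sec3} and \ref{sec4} carry out the two steps above, and Section \ref{sec5}
deduces the theorems.

\section{Preliminary}\label{sec2}

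Fix $f\in PH^1_{EC}(M)$. We write $S_n\varphi=\sum_{j<n}\varphi\circ f^j$, and
$\Leb_D$ for the volume on a disk $D$. The letter $C$ denotes constants that may
change from line to line.

\subsection{Gibbs $u$-states and an adapted metric}
The set $G^u(f)$ of Gibbs $u$-states has the following properties, for every
$C^1$ partially hyperbolic diffeomorphism.
\begin{enumerate}
\item[(G1)] It is compact, and almost every ergodic component of a Gibbs
$u$-state is a Gibbs $u$-state \cite[Corollary 2.15]{CYZ}.
\item[(G2)] If $f_n\to f$ in the $C^1$-topology, $\mu_n\in G^u(f_n)$ and
$\mu_n\to\mu$, then $\mu\in G^u(f)$ \cite[Proposition 3.5]{HYY}.
\item[(G3)] Call $x$ \emph{good} if all accumulation points of its empirical
measures lie in $G^u(f)$. In a $C^1$ ball of dimension $\dim E^u$ tangent to an
unstable cone field, almost every point is good \cite[Theorem C$'$]{CYZ}.
\end{enumerate}
A disk is locally foliated by balls of dimension $\dim E^u$ transverse to
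$E^{cu}\oplus E^{cs}$, and (G3) applies to their iterates. By Fubini's theorem,
\emph{almost every point of every disk is good}.

In the original metric, put $a_N=\frac1N\log\|Df^N|_F\|$ and
$b_N=\frac1N\log\|(Df^N|_E)^{-1}\|$. The next lemma lets us avoid powers of $f$.

\begin{lemma}\label{metric}
There is $c>0$ such that, for every large $N$ that is a power of $2$, the
following hold. First, $\int b_N\,d\mu<-3c$ for all $\mu\in G^u(f)$. Second, in
some smooth Riemannian metric the functions
\[
a(x)=\log\|Df|_{F(x)}\|,\qquad b(x)=\log\|(Df|_{E(x)})^{-1}\|
\]
satisfy $b\le b_N+c$ and
\begin{equation}\label{rates}
a+b<-4c,\qquad \int a\,d\mu<-2c,\quad \int b\,d\mu<-2c\quad(\mu\in G^u(f)).
\end{equation}
\end{lemma}

\begin{proof}
We have $a_{2N}\le\frac12(a_N+a_N\circ f^N)$, and likewise for $b_N$. So, along
powers of $2$, the open sets $\{\mu:\int a_N\,d\mu<0,\ \int b_N\,d\mu<0\}$
increase. By Kingman's theorem they cover the compact set $G^u(f)$. Together with
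domination, this gives $c>0$ and $N$ such that $a_N+b_N<-6c$, and such that both
integrals are less than $-3c$ on $G^u(f)$. These bounds persist when $N$ is
doubled.

Averaging over the $N$ ways of cutting an orbit into blocks of length $N$ gives
$\log\|Df^n|_F\|\le S_na_N+C$ and $\log\|(Df^n|_E)^{-1}\|\le S_nb_N+C$. Hence,
for $v\in F(x)$ and $w\in E(x)$, the series
\begin{align*}
|v|^2&=\sum_{n\ge0}e^{-2S_na_N(x)-cn}\|Df^nv\|^2,\\
|w|^2&=\sum_{n\ge0}e^{-2S_nb_N(f^{-n}x)-cn}\|Df^{-n}w\|^2
\end{align*}
converge uniformly. Shifting the index gives $|Dfv|\le e^{a_N(x)+c/2}|v|$ and
$|w|\le e^{b_N(x)+c/2}|Dfw|$. Declare $E$ and $F$ orthogonal, and approximate
this continuous metric by a smooth one. Then $a\le a_N+c$ and $b\le b_N+c$.
\end{proof}

We use this metric from now on. By \eqref{rates}, every good point $x$ satisfies
\begin{equation}\label{good}
\limsup_{n\to\infty}\tfrac1nS_na(x)<-2c,\qquad
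\limsup_{n\to\infty}\tfrac1nS_nb(x)<-2c.
\end{equation}
By (G2), \eqref{rates} holds for every $g$ in a $C^1$ neighborhood $\cU$ of $f$,
with the corresponding functions $a_g,b_g$. By (G1), $\cU\subset PH^1_{EC}(M)$.

\subsection{Limit disks}
By domination, the angle between $f^n(D)$ and $E$ tends uniformly to zero for
every disk $D$. In particular, for a saddle $p$, the manifold $W^u(p)$ is tangent
to $E$, and symmetrically $W^s(p)$ is tangent to $F$.

Write $D\prec p$ if the interior of $D$ meets $W^s(p)$. The intersection is
automatically transverse, so this relation survives small $C^1$ perturbations of
$D$ and $f$. Since disks can be shrunk, (S1) says that each disk $D$ satisfies
$D\prec p$ for some $p\in\cS$. Write $q\prec p$ if $W^u(q)$ meets $W^s(p)$.

We call $\gamma$ a \emph{limit disk} of $D$, and write $D\to\gamma$, if $\gamma$
is a $C^1$ limit of disks $\gamma_i\subset f^{n_i}(D)$ with $n_i\to\infty$. Limit
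disks are tangent to $E$. Of the next three properties, the first two are
immediate and the third is the inclination lemma.
\begin{enumerate}
\item[(L1)] If $D\to\gamma$, then all subdisks, iterates and limit disks of
$\gamma$ are limit disks of $D$.
\item[(L2)] If $D\to\gamma$ and $\gamma\prec p$, then $D\prec p$.
\item[(L3)] If $D\prec p$, then $D\to\gamma$ for every disk
$\gamma\subset W^u(p)$.
\end{enumerate}

A \emph{plaque} of radius $r$ centered at $y$ is a set
\[
\exp_y\{v+\phi(v):v\in E(y),\ |v|\le r\},
\]
where $\phi$ is a $C^1$ map into $F(y)$ with $\phi(0)=0$ and $\|D\phi\|\le1/3$.
For small $r$ it is a disk, and its parametrization by $v$ changes lengths by a
factor less than $2$. Exchanging $E$ and $F$ defines \emph{$F$-plaques}. The
Arzel\`a--Ascoli theorem and the continuity of $E$ give:
\begin{enumerate}
\item[(L4)] A sequence of plaques of radius $r$ whose angles with $E$ tend
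uniformly to zero has a subsequence that converges in the $C^1$-topology to a
plaque tangent to $E$.
\end{enumerate}

\subsection{Hyperbolic times and the closing lemma}
An integer $n\ge1$ is a \emph{hyperbolic time} of $x$ if $S_kb(f^{n-k}x)\le-ck$
for $1\le k\le n$. We use Pliss's lemma in the following form.

\begin{lemma}\label{pliss}
For every $L>0$, the number of hyperbolic times of $x$ in $[1,n]$ is at least
$-\frac1LS_n\big(\max\{b+c,-L\}\big)(x)$.
\end{lemma}

\begin{proof}
The running minimum of the sums $S_j(\max\{b+c,-L\})(x)$, $j\ge0$, starts at
zero. It drops by at most $L$ at each step, and it drops only at hyperbolic
times.
\end{proof}

Taking $L=\max|b+c|$, we see from \eqref{good} that the hyperbolic times of a
good point have lower density at least $\theta=c/L>0$.

Fix a small $\eta>0$ with two properties. First,
$\|Df^{-1}|_V\|\le e^{b(f^{-1}z)+c/2}$ whenever $d(y,z)\le\eta$ and
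$V\subset T_yM$ is $\eta$-close to $E(y)$. Second, such a subspace $V$ has slope
at most $1/3$ over $E(z)$ in the chart $\exp_z$. Put $\delta=\eta/20$. A disk is
\emph{flat} if it and all its forward iterates make an angle less than $\eta$
with $E$. Every disk has a flat iterate. The next lemma is standard
\cite[Lemma 2.7]{ABV} and uses only domination.

\begin{lemma}\label{grow}
Let $D$ be a flat disk and $K$ a compact subset of its interior. If $n$ is large
and is a hyperbolic time of $x\in K$, then $f^n(D)$ contains a plaque
$\hat\gamma_n(x)$ of radius $8\delta$ centered at $f^nx$, and
\begin{equation}\label{contr}
\|Df^{-k}|_{T\hat\gamma_n(x)}\|\le e^{-ck/2}\qquad(0\le k\le n).
\end{equation}
\end{lemma}

\begin{proof}
Take a path of length at most $\eta$ in $f^n(D)$ starting at $f^nx$. By induction
on $k$, its image under $f^{-k}$ has length at most $\eta$, and along the path
$\|Df^{-k}|_{Tf^n(D)}\|\le e^{S_kb(f^{n-k}x)+ck/2}\le e^{-ck/2}$. The case $k=n$
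shows that the path cannot reach the boundary of $f^n(D)$ when $n$ is large.
Hence the radii of the $8\delta$-ball in $E(f^nx)$ lift to $f^n(D)$, and they
sweep out the plaque.
\end{proof}

We write $\gamma_n(x)$ for the concentric plaque of radius $\delta$. After
shrinking $\eta$ and $\cU$, the lemma holds for $f^{-1}$ with $F$-plaques, and
for every $g\in\cU$. For $g$, hyperbolic times are defined by $b_g$, while
plaques and flatness still refer to the splitting of $f$.

\begin{lemma}[Liao's closing lemma, see \cite{Gan}]\label{closing}
Let $\chi>0$ and suppose that $a+b\le-2\chi$. For every $\varepsilon>0$ there is
$\rho>0$ with the following property. If $\ell\ge1$, $d(z,f^\ell z)<\rho$ and
\[
S_ka(z)\le-\chi k,\qquad S_kb(f^{\ell-k}z)\le-\chi k\qquad(1\le k\le\ell),
\]
then there is $q=f^\ell q$ with $d(f^jq,f^jz)<\varepsilon$ for $0\le j<\ell$.
\end{lemma}

\subsection{Two facts from Pesin theory}
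Here $f$ is $C^{1+}$. A point is \emph{regular} if it is Lyapunov--Perron regular
with positive exponents along $E$ and negative exponents along $F$. A disk
$\gamma$ is \emph{unstable} if $\|Df^{-k}|_{T\gamma}\|$ decays exponentially as
$k\to+\infty$.
\begin{enumerate}
\item[(P1)] Two unstable disks that contain a regular point $y$ in their
interiors coincide near $y$.
\item[(P2)] Let $\gamma$ be a disk tangent to $E$, and let $Y\subset\gamma$ be a
set of regular points with $\Leb_\gamma(Y)>0$. There is $\kappa>0$ such that the
stable manifolds of the points of $Y$ cut every disk sufficiently $C^1$-close to
$\gamma$ in a set of measure at least $\kappa$.
\end{enumerate}
Fact (P1) is the unstable manifold theorem \cite[Chapter 7]{BP}: near $y$, both
disks equal the local unstable manifold. Fact (P2) is the absolute continuity
theorem \cite[\S8.6]{BP}, applied to a part of $Y$ that lies in one Pesin block,
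where the holonomies have Jacobians bounded away from zero.

\section{The existence of skeletons}\label{sec3}

In this section $f$ is only $C^1$.

\begin{proposition}\label{saddle}
For every disk $D$ there is a saddle $q$ with $D\prec q$.
\end{proposition}

\begin{proof}
We may assume that $D$ is flat. Take a good point $x$ in its interior and put
\[
A_n=S_n(a+2c)(x),\qquad B_n=S_n(b+2c)(x).
\]
Both sequences tend to $-\infty$ by \eqref{good}, and $A_n+B_n$ is decreasing by
\eqref{rates}. We claim that infinitely many $n$ satisfy
\begin{equation}\label{bi}
B_n=\min_{k\le n}B_k\qquad\text{and}\qquad A_n=\max_{k\ge n}A_k.
\end{equation}
Indeed, take an arbitrarily large $m$ with $B_m=\min_{k\le m}B_k$, and let
$n\ge m$ maximize $A$ on $[m,\infty)$. For $m\le k\le n$ we have
$B_n\le B_k+A_k-A_n\le B_k$, and \eqref{bi} follows.

Choose $\varepsilon>0$ so small that $a$ and $b$ vary by less than $c$ over
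distances less than $\varepsilon$. Require also that a plaque and an $F$-plaque
of radius $\delta$ meet at interior points whenever their centers are
$\varepsilon$-close. Let $\rho$ be given by Lemma \ref{closing} for $\chi=2c$. By
compactness of $M$, there are large times $n<n+\ell$, both satisfying \eqref{bi},
with $d(f^nx,f^{n+\ell}x)<\rho$. By \eqref{bi}, the lemma applies to $z=f^nx$.
The resulting point $q=f^\ell q$ satisfies $S_\ell b(q)<0$ and $S_ka(q)\le-ck$
for $k\le\ell$, hence for all $k\ge1$.

Thus $q$ is a saddle, and every multiple of $\ell$ is a hyperbolic time of $q$
for $f^{-1}$. Lemma \ref{grow}, applied to $f^{-1}$ and $W^s_{loc}(q)$, shows
that $W^s(q)$ contains an $F$-plaque of radius $\delta$ centered at $q$. Since
$n$ is a hyperbolic time of $x$, the disk $f^n(D)$ contains the plaque
$\gamma_n(x)$. These two plaques meet, so $D\prec q$.
\end{proof}

\begin{theorem}\label{skel}
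Every $f\in PH^1_{EC}(M)$ has a pre-skeleton. If $p\prec q$ are distinct points
of a pre-skeleton, then deleting $p$ leaves a pre-skeleton. Hence every
pre-skeleton contains a skeleton.
\end{theorem}

\begin{proof}
The plaques of radius $\delta$ tangent to $E$ form a compact set $\mathcal D$, by
(L4). By Proposition \ref{saddle}, the open sets $\{\gamma:\gamma\prec q\}$ cover
$\mathcal D$ as $q$ ranges over the saddles. So finitely many saddles suffice.
Every disk has a flat iterate containing a good interior point, and hence has a
limit disk in $\mathcal D$, by Lemma \ref{grow} and (L4). By (L2), these finitely
many saddles form a pre-skeleton.

If $p\prec q$, then $D\prec p$ implies $D\prec q$, by (L3) and (L2). So $p$ can
be deleted, and a minimal pre-skeleton satisfies (S2).
\end{proof}

\begin{lemma}\label{only}
Let $\cS$ be a skeleton, $p\in\cS$, and $\gamma$ a limit disk of $W^u_{loc}(p)$.
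Then $p$ is the one and only point of $\cS$ with $\gamma\prec p$. Moreover
$\overline{W^u(p)}=H(p)$.
\end{lemma}

\begin{proof}
By (S1), $\gamma\prec q$ for some $q\in\cS$. Any such $q$ satisfies $p\prec q$ by
(L2), so $q=p$ by (S2). By (L3) this applies to every disk in $W^u(p)$, however
small. Thus transverse homoclinic points are dense in $W^u(p)$.
\end{proof}

\section{Ces\`aro limits of iterated disks}\label{sec4}

In this section $f\in PH^{1+}_{EC}(M)$, and $Df$ is $\alpha$-H\"older. For $y$ in
a disk $D$, put $J_n(y)=|\det Df^n|_{T_yD}|$.

\begin{lemma}\label{dist}
In Lemma \ref{grow}, we have $J_n(y)\le CJ_n(y')$ whenever
$f^ny,f^ny'\in\hat\gamma_n(x)$, with $C$ independent of $n$ and $x$.
\end{lemma}

\begin{proof}
Let $d_j=d(f^jy,f^jy')$. Let $\omega_j$ be the angle, after parallel transport,
between the tangent spaces of $f^j(D)$ at these two points. By \eqref{contr},
$\sum_{j\le n}d_j^\alpha\le C$. By domination, some power $Df^k$ at least halves
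the angle between any two subspaces of one tangent space that are close to $E$.
As $Df^k$ is H\"older, $\omega_{j+k}\le\omega_j/2+Cd_j^\alpha$ for $j+k\le n$.
Summing gives $\sum_{j\le n}\omega_j\le C$. Finally,
$|\log J_n(y)-\log J_n(y')|\le C\sum_{j<n}(\omega_j+d_j^\alpha)$.
\end{proof}

\begin{proposition}\label{main}
Let $D$ be a disk and $Z\subset D$ a Borel set with $\Leb_D(Z)>0$. Then there are
an ergodic Gibbs $u$-state $\nu$ and a limit disk $\gamma$ of $D$ such that:
\begin{enumerate}[\rm(i)]
\item $\gamma\subset\supp\nu$, and almost every point of $\gamma$ is regular and
lies in $B(\nu)$;
\item $\nu$-almost every point is regular and is an interior point of an unstable
limit disk of $D$;
\item $B(\nu)$ meets $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $D$ is flat. Put $m=\Leb_D$. Choose a compact set $K\subset Z$
of good interior points with $m(K)>0$. For large $n$, let $K_n$ be the compact
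set of points of $K$ that have $n$ as a hyperbolic time. For the remaining $n$,
put $K_n=\emptyset$. Let $U_n$ be the $2\delta e^{-cn/2}$-neighborhood of $K$ in
$D$.

\smallskip
\emph{Step 1: one inequality.} We claim that, as measures on $f^n(D)$,
\begin{equation}\label{key}
\int_{K_n}\Leb_{\gamma_n(x)}\,dm(x)\le C\,f^n_*(m|_{U_n}).
\end{equation}
By Fubini's theorem, the left side has density $m(I_y)$ at $f^ny$ with respect to
$\Leb_{f^n(D)}$, where $I_y=\{x\in K_n:f^ny\in\gamma_n(x)\}$. Suppose that $I_y$
contains a point $x_0$. Then $y\in U_n$ by \eqref{contr}. Every point of
$f^n(I_y)$ is within $4\delta$ of $f^nx_0$ along $f^n(D)$, so
$f^n(I_y)\subset\hat\gamma_n(x_0)$. Plaques have bounded volume, so Lemma
\ref{dist} gives $m(I_y)\le C/J_n(y)$. Since $1/J_n(y)$ is the density of
$f^n_*m$ at $f^ny$, the claim follows.

\smallskip
\emph{Step 2: averaging.} Let $\tau_n$ be the image of $m|_{K_n}$ under the
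continuous map $x\mapsto\gamma_n(x)$. By (L4), all the $\tau_n$ are carried by
one $C^1$-compact set of plaques. Along a subsequence of $T\to\infty$,
\[
\frac1T\sum_{n=1}^T\tau_n\to\tau,\qquad \frac1T\sum_{n=1}^Tf^n_*m\to\mu,
\]
and $\mu$ is a finite invariant measure. Hyperbolic times have lower density at
least $\theta$, so by Fatou's lemma $\tau$ has mass at least $\theta m(K)>0$.
Since $\gamma\mapsto\Leb_\gamma$ is continuous, \eqref{key} gives
\begin{equation}\label{ac}
\int\Leb_\gamma\,d\tau(\gamma)\le C\mu.
\end{equation}
Evaluating \eqref{key} on the complement of $f^n(K)$ gives
\[
\int_{K_n}\Leb_{\gamma_n(x)}\big(M\setminus f^n(K)\big)\,dm(x)
\le C\,m(U_n\setminus K)\to0.
\]
If $\gamma\in\supp\tau$, then $\limsup_n\tau_n(\mathcal N)>0$ for each
neighborhood $\mathcal N$ of $\gamma$. Hence there are $n_i\to\infty$ and plaques
$\gamma_i=\gamma_{n_i}(x_i)$ with
\begin{equation}\label{fill}
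\gamma_i\to\gamma\ \text{ in the $C^1$-topology},\qquad
\Leb_{\gamma_i}\big(M\setminus f^{n_i}(K)\big)\to0.
\end{equation}
In particular, every $\gamma\in\supp\tau$ is a limit disk of $D$, and it is
unstable by \eqref{contr}.

\smallskip
\emph{Step 3: Hopf's argument.} Let $X$ be the union of the interiors of the
plaques in $\supp\tau$. This set is $\sigma$-compact. By the ergodic theorems of
Birkhoff and Oseledets and by ergodic decomposition, $\mu$-almost every point $y$
has the following properties:
\begin{itemize}
\item it is Lyapunov--Perron regular;
\item its forward and backward empirical measures converge to the same ergodic
measure $\nu_y$, and $y\in\supp\nu_y$;
\item if $y\in X$, then $\nu_y(X)>0$.
\end{itemize}
By \eqref{ac}, there is $\gamma\in\supp\tau$ almost every point of which has
these properties. The backward iterates of $\gamma$ shrink to points, so all
these points $y$ have the same measure $\nu_y=\nu$. Almost every point of
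$\gamma$ is also good. Hence $\nu\in G^u(f)$, and by \eqref{good} almost every
point of $\gamma$ is regular. This proves (i).

Since $\nu\in G^u(f)$, almost every point for $\nu$ is regular. Since $\nu(X)>0$
and $\nu$ is ergodic, $\nu$-almost every point lies in an iterate of $X$. With
(L1), this proves (ii).

Basins are saturated by stable manifolds. So (i) and (P2) give
$\Leb_{\gamma_i}(B(\nu))\ge\kappa>0$ for large $i$. By \eqref{fill}, $B(\nu)$
meets $f^{n_i}(K)$ for large $i$. Since $B(\nu)$ is invariant, it meets $K$. This
proves (iii).
\end{proof}

\section{Proofs of the main results}\label{sec5}

\subsection{Skeletons and physical measures}

\begin{proof}[Proof of Theorem \ref{A}]
Skeletons exist by Theorem \ref{skel}. Let $f$ be $C^{1+}$ and let $\cS$ be any
skeleton. For $p\in\cS$, let $\mu_p$ and $\gamma_p$ be the measure and the disk
given by Proposition \ref{main} for $Z=D=W^u_{loc}(p)$.

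\smallskip
\emph{Each $\mu_p$ is physical.} If a disk $D$ satisfies $D\prec p$, then
$D\to W^u_{loc}(p)\to\gamma_p$ by (L3). So (L1), (i) and (P2) show that
\begin{equation}\label{pos}
D\prec p\quad\Longrightarrow\quad\Leb_D(B(\mu_p))>0.
\end{equation}
Foliate a neighborhood of $p$ smoothly by disks. The leaves close to $p$ meet
$W^s(p)$, so $\Leb(B(\mu_p))>0$ by Fubini's theorem.

\smallskip
\emph{There are no others.} Let $Z$ have positive measure in a disk $D$, and take
$\nu$ and $\gamma$ from Proposition \ref{main}. By (S1), $\gamma\prec p$ for some
$p\in\cS$. By \eqref{pos} and (i), the basins of $\nu$ and $\mu_p$ meet, so
$\nu=\mu_p$. In view of (L2) and (iii),
\begin{equation}\label{cover}
\text{some $p\in\cS$ satisfies $D\prec p$ and $Z\cap B(\mu_p)\ne\emptyset$.}
\end{equation}
Hence the complement of $\bigcup_pB(\mu_p)$ has measure zero in every disk, and
so in $M$. In particular, every physical measure is one of the $\mu_p$.

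\smallskip
\emph{The $\mu_p$ are distinct.} By (ii) and (P1), for $\mu_p$-almost every $y$,
any unstable disk $\gamma$ with $y$ in its interior contains a limit disk of
$W^u_{loc}(p)$. So Lemma \ref{only} shows that, for $\mu_p$-almost every $y$,
\begin{equation}\label{germ}
\gamma\prec p\quad\text{for every unstable disk $\gamma$ with $y$ in its interior.}
\end{equation}
If $\mu_p=\mu_q$, then (ii) allows us to take for $\gamma$ a limit disk of
$W^u_{loc}(q)$. Lemma \ref{only} then gives $p=q$.

\smallskip
\emph{Supports.} Limit disks of $W^u_{loc}(p)$ lie in $\overline{W^u(p)}$, so
(ii) gives $\supp\mu_p\subset\overline{W^u(p)}$. Conversely, $\gamma_p$ lies in
the closed invariant set $\supp\mu_p$, and $\gamma_p\prec p$ by Lemma \ref{only}.
So $W^u(p)\subset\supp\mu_p$ by (L3). Finally, $\overline{W^u(p)}=H(p)$ by Lemma
\ref{only}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
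The converse of \eqref{pos} follows from \eqref{cover} with $Z=D\cap B(\mu_p)$,
because the basins are disjoint. Foliating small boxes by disks, we conclude that
an open set meets $W^s(p)$ if and only if it meets $B(\mu_p)$ in a set of
positive volume.
\end{proof}

\subsection{Statistical stability}

\begin{lemma}\label{persist}
If $\cS$ is a pre-skeleton of $f\in PH^1_{EC}(M)$, then $\cS(g)$ is a
pre-skeleton of every $g$ sufficiently $C^1$-close to $f$.
\end{lemma}

\begin{proof}
Otherwise there are $g_n\to f$ and disks $D_n$ for which (S1) fails. By Lemma
\ref{grow}, some $g_n$-iterate of $D_n$ contains a plaque of radius $\delta$ at
angle less than $1/n$ from $E_{g_n}$. By (L4), a subsequence of these plaques
converges to a disk $\gamma$. Now $\gamma\prec p$ for some $p\in\cS$. So
$D_n\prec p(g_n)$ for some large $n$, a contradiction.
\end{proof}

For Theorem \ref{C} we quote two results on entropy.
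\begin{enumerate}
\item[(E1)] A physical measure $\nu$ of a $C^1$ diffeomorphism $g$ with a
dominated splitting $E\oplus_\succ F$ satisfies
$h_\nu(g)\ge\int\log|\det Dg|_E|\,d\nu$ \cite[Theorem 1]{CCE}.
\item[(E2)] The entropy of an ergodic measure is at most the sum of its positive
exponents \cite{Ru}. If the diffeomorphism is $C^{1+}$, no exponent vanishes and
equality holds, then the measure is SRB \cite{LY,Br}, and hence physical
\cite{PS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $\nu_n\to\mu$. Each $\nu_n$ is an ergodic Gibbs $u$-state by
Theorem \ref{A}, so $\mu\in G^u(f)$ by (G2).

We first find $r>0$ such that, for $g=f_n$ with $n$ large and for $\nu_n$-almost
every $x$, the only point $y$ with $d(g^jx,g^jy)\le r$ for all $j\in\mathbb Z$ is
$x$. Write $\exp_{g^jx}^{-1}(g^jy)=u_j+w_j\in E_g\oplus F_g$. If $r$ is small and
$n$ is large, linearization shows that $|w_j|\le|u_j|$ implies
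\[
|u_{j+1}|\ge e^{-b_g(g^jx)-c}|u_j|\ge e^{a_g(g^jx)+c}|u_j|\ge|w_{j+1}|.
\]
So if $y\ne x$ and $|w_0|\le|u_0|$, then $|u_j|\to\infty$ by \eqref{rates} and
Birkhoff's theorem, which is absurd. If $|u_0|\le|w_0|$, the same argument
applies to $g^{-1}$.

Take a finite Borel partition $\xi$ of diameter less than $r$ with
$\mu(\partial\xi)=0$. It is a generator for $(f_n,\nu_n)$. So for each $k$,
\[
h_{\nu_n}(f_n)\le\frac1kH_{\nu_n}\Big(\bigvee_{j<k}f_n^{-j}\xi\Big)
\xrightarrow[n\to\infty]{}\frac1kH_\mu\Big(\bigvee_{j<k}f^{-j}\xi\Big).
\]
Letting $k\to\infty$ and using (E1), we get
$h_\mu(f)\ge\int\log|\det Df|_E|\,d\mu$. Since $\mu\in G^u(f)$, its exponents are
positive along $E$ and negative along $F$. By (E2) and the ergodic decomposition
of entropy, almost every ergodic component of $\mu$ is physical. This proves the
first assertion.

If $f$ has only one physical measure, then its skeleton is a single point. By
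Lemma \ref{persist}, the continuation of this point is a skeleton of every nearby
$g$. Uniqueness follows from Theorem \ref{A}, and continuity follows from the
first assertion applied at $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{persist} provides $\cV\subset\cU$. By Theorem \ref{skel}, $\cS(g)$
contains a skeleton, and it contains a strictly smaller one if it violates (S2).
So (1) follows from Theorem \ref{A}.

For (3), apply (1) at a given $C^{1+}$ diffeomorphism $g_0\in\cV$. For nearby $g$
with the same number of physical measures, the continuation of a skeleton of
$g_0$ is a skeleton. The supports are then the closures of the corresponding
unstable manifolds, whose compact parts vary continuously.

For (2), let $g_n\to f$ be such that each $\cS(g_n)$ is a skeleton, and put
$\nu_n=\mu_{p(g_n)}$. By Theorem \ref{C}, we may assume that
$\nu_n\to\mu=\sum_{q\in\cS}t_q\mu_q$. Fix $q$ with $t_q>0$. We must show that
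$q=p$.

By Kingman's theorem and Lemma \ref{metric}, $\lim_Nb_N<-3c$ at $\mu$-almost
every point. Since $b\le b_N+c$ and the $b_N$ are uniformly bounded, we can take
$N$ in Lemma \ref{metric} so large that
\[
\Theta:=-\frac1c\int\max\{b+c,-c\}\,d\mu>1-t_q.
\]
We use the metric and the constant $\delta$ that belong to this $N$.

By \eqref{pos}, there is an interior point $x_n$ of $W^u_{loc}(p(g_n))$ in the
basin of $\nu_n$. By Lemma \ref{pliss} with $L=c$, its hyperbolic times for $g_n$
have lower density at least $\Theta-o(1)$ as $n\to\infty$. Let $Y_n$ be the
compact set of accumulation points of $g_n^jx_n$ along these times $j$. Then
$\nu_n(Y_n)\ge\Theta-o(1)$. Hence $Y=\bigcap_k\overline{\bigcup_{n\ge k}Y_n}$ has
$\mu(Y)\ge\Theta>1-t_q$, and so $\mu_q(Y)>0$.

Choose $y\in Y$ satisfying \eqref{germ} for $q$. By Lemma \ref{grow} and (L4),
along a subsequence, plaques contained in $W^u(p(g_n))$ converge to a plaque
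$\gamma$ centered at $y$. It is unstable for $f$ by \eqref{contr}. So
$\gamma\prec q$, and therefore $p(g_n)\prec q(g_n)$ for some large $n$. By (S2),
$q=p$.
\end{proof}

\end{document}
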